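\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm O}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title[Stability for partially commuting elements]{Homological stability for spaces of partially commuting elements in Lie groups}
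\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{representation space, character variety, homological stability, right-angled Artin group, chordal graph}

\begin{document}

\begin{abstract}
Given a finite graph $\Gamma$, we consider tuples in a compact Lie group that are indexed by the vertices of $\Gamma$ and commute along its edges. For complete graphs, Ramras and Stafa proved that these spaces and their character varieties are rationally homologically stable along the classical sequences of Lie groups, in a range linear in the rank. We extend this to all chordal graphs, with integer coefficients for the spaces of tuples. For $\U(r)$ we obtain stability in degrees $k\leqs r$, which is the best range independent of the graph.

Conversely, we prove that a linear stable range for the unitary groups forces $\Gamma$ to be chordal. We also construct a graph for which stability fails in every range.
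\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite simple graph. The right-angled Artin group $A_\Gamma$ has one generator for each vertex, subject to the relations that adjacent vertices commute. For a compact Lie group $G$, this article concerns the space $\Hom(A_\Gamma,G)$ of partially commuting tuples in $G$, and the character variety $\Rep(A_\Gamma,G)=\Hom(A_\Gamma,G)/G$. A subscript $1$ denotes the component of the trivial representation.

The complete graph on $n$ vertices gives $A_\Gamma=\Z^n$. Let $G_r$ be one of $\U(r)$, $\SU(r)$, $\Sp(r)$, $\SO(2r)$, $\SO(2r+1)$. Ramras and Stafa \cite[Theorem 1.1]{RS} proved that the standard inclusion $G_r\to G_{r+1}$ induces an isomorphism on $H_k(\Hom(\Z^n,-)_1;\Q)$ for $k\leqs r-\lfloor\sqrt r\rfloor$, and on $H_k(\Rep(\Z^n,-)_1;\Q)$ for $k\leqs r$. Kishimoto and Takeda \cite{KT} then found optimal rational ranges for the homomorphism spaces. For $\U(r)$ with $r\geqs n$, their range is $k\leqs 2r-n+1$. Both papers rest on Baird's description of the cohomology by Weyl group invariants, which requires the entire tuple to lie in a maximal torus.

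Less is known for other graphs. Gritschacher \cite{Gr} showed that homological stability for unitary representations passes from a finitely generated group $\pi$ to $\pi\times\Z^n$. Together with the K\"unneth theorem, this treats $\Hom(A_\Gamma,\U(r))$ when $\Gamma$ is built by cones and disjoint unions. The path on four vertices is not of this form. Other aspects of the character varieties of $A_\Gamma$ are studied by Florentino and Lawton \cite{FL}.

We determine exactly which graphs admit a stability theorem with a linear range. A sequence $Z_1\to Z_2\to\cdots$ will be called \emph{linearly stable} if there is an $\epsilon>0$ such that, for all large $r$, the map $H_k(Z_r;\Q)\to H_k(Z_{r+1};\Q)$ is an isomorphism for $k\leqs\epsilon r$.

\subsection{Chordal graphs}
A graph is \emph{chordal} if it has no induced cycle of length at least four. Examples include complete graphs, forests and interval graphs. Let $b(\Gamma)$ be the number of nonempty cliques of $\Gamma$.

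\begin{thm}\label{main}
Let $\Gamma$ be a chordal graph. The standard inclusions induce isomorphisms
\begin{align*}
H_k(\Hom(A_\Gamma,G_r)_1;\Z)&\longrightarrow H_k(\Hom(A_\Gamma,G_{r+1})_1;\Z),\\
H_k(\Rep(A_\Gamma,G_r)_1;\Q)&\longrightarrow H_k(\Rep(A_\Gamma,G_{r+1})_1;\Q)
\end{align*}
in the ranges listed in Table~\ref{ranges}.
\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
\textit{Groups $G_r$}&\textit{Stable range}\\
\hline\hline
$\U(r)$&$k\leqs r$\\
$\SU(r)$, $\Sp(r)$&$k\leqs r-1$\\
$\SO(2r)$, $\SO(2r+1)$&$k\leqs r-b(\Gamma)-2$\\
\hline
\end{tabular}
\medskip
\caption{Stability bounds for a chordal graph $\Gamma$.}\label{ranges}
\end{table}

This is proved in Section~\ref{sec:bounds}. For $\U(r)$, no larger range holds for all chordal graphs (Remark~\ref{sharp}). The proof fixes a representation on a clique and inducts on the number of remaining vertices. The use of fixed subspaces and the Cayley transform goes back to Miller \cite{Mi}, and was applied to commuting tuples by Adem, G\'omez and Gritschacher \cite{AGG}.

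\subsection{The converse}
The hypothesis of Theorem~\ref{main} cannot be weakened.

\begin{thm}\label{converse}
For a finite graph $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ is chordal;
\item the sequence $r\mapsto\Hom(A_\Gamma,\U(r))$ is linearly stable;
\item the sequence $r\mapsto\Rep(A_\Gamma,\U(r))$ is linearly stable.
\end{enumerate}
\end{thm}

This is proved in Section~\ref{sec:cycles}, using the decomposition of character varieties by irreducible summands as in Lawson's work \cite{La1,La2}. Chordality also appears in work of Spaas \cite{Sp} on Hilbert--Schmidt stability, which is a different notion.

\subsection{Failure of stability}
One might still hope that every graph satisfies stability in some sublinear range. This is false.

\begin{thm}\label{fail}
There are a finite graph $\Gamma$ and an integer $d$ such that, for infinitely many $r$, the inclusion $\U(r-1)\to\U(r)$ induces a surjection neither on $H_d(\Hom(A_\Gamma,-);\Q)$ nor on $H_d(\Rep(A_\Gamma,-);\Q)$.
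\end{thm}

The graph is constructed in Section~\ref{sec:fail}, by encoding rigid representations of $\SL_3(\Z)$ in commutation relations. The construction is in the spirit of the universality theorems of Kapovich--Millson \cite{KM} and Slofstra \cite{Sl}, but does not use them.

\begin{rmk}
We do not determine the optimal range for an individual chordal graph. For a fixed complete graph and large $r$, the rational ranges of \cite{KT} are larger than ours. Outside the unitary case, the range of \cite{RS} for $\Rep(\Z^n,G_r)_1$ is also larger, by a constant. For $\U(r)$ we expect the range $k\leqs 2r-\omega+1$ when $\Gamma$ is chordal with clique number $\omega\leqs r$ and $\omega\geqs 2$, but we have not proved this.
\end{rmk}

\section{Homology of stratified spaces and quotients}

In this section we collect the vanishing criteria used throughout the article.

\subsection{Connectivity}
\begin{defn}
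Let $X$ be a compact semialgebraic set and let $c\in\R$. A locally closed subset $Z\subset X$ is \emph{$c$--connective} if $H^i_c(Z;\mathcal L)=0$ for all $i<c$ and all local systems $\mathcal L$ on $X$. It is \emph{rationally $c$--connective} if this holds for $\mathcal L=\Q$.
\end{defn}

A \emph{stratification} will mean a finite partition, ordered so that the initial unions are closed.

\begin{lem}\label{conn}
The following statements hold, as do their rational versions.
\begin{enumerate}
\item A space with $c$--connective strata is $c$--connective.
\item If $Z$ is $c$--connective and $Z'\subset Z$ is closed and $(c-1)$--connective, then $Z\setminus Z'$ is $c$--connective.
\item If a map $f\colon Z\to B$ to a locally compact Hausdorff space has $c$--connective fibers, then $Z$ is $c$--connective.
\item If moreover $f$ is a fiber bundle and $B$ is a real vector bundle of rank $e$ over a manifold, then $Z$ is $(c+e)$--connective.
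\item If $Z_i\subset X_i$ is $c_i$--connective for $i=1,2$, then $Z_1\times Z_2\subset X_1\times X_2$ is $(c_1+c_2)$--connective.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) follow from the long exact sequence of a closed subset. For the rest, use the Leray spectral sequence $H^p_c(B;R^qf_!\mathcal L)$, in which the stalks of $R^qf_!\mathcal L$ are the groups $H^q_c$ of the fibers \cite{Iv}. In (4) these sheaves are local systems, and the Thom isomorphism applies. In (5), with $f$ the first projection, they extend to local systems on $X_1$, which are constant if $\mathcal L=\Q$.
\end{proof}

If $X'\subset X$ is closed and semialgebraic, then $H^*_c(X\setminus X';\mathcal L)=H^*(X,X';\mathcal L)$. Suppose $X\setminus X'$ is $c$--connective. Taking for $\mathcal L$ the direct image of $\Q/\Z$ from a covering space, we see that $(X,X')$ and all of its coverings have trivial integral homology in degrees below $c$.

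\subsection{Quotients by compact groups}
Compact semialgebraic $G$--pairs are finite $G$--CW pairs \cite{PS}, so the next lemma applies to them and to their equivariant coverings. Homology is rational in this subsection.

\begin{lem}\label{quot}
Let $G$ be a compact Lie group with maximal torus $T$, and let $(X,X')$ be a $G$--CW pair with finitely many orbit types. Suppose that $H_i(X^H,X'^H)=0$ for all $i<d$ and all subtori $H\leqs T$, including the trivial one. Then $H_i(X/G,X'/G)=0$ for $i<d$, and $H_d(X/G,X'/G)$ is spanned by the images of the groups $H_d(X^H,X'^H)$.
\end{lem}
\begin{proof}
By \cite{Ol,LMM} there is a transfer $H^*(X/T,X'/T)\to H^*(X/G,X'/G)$ whose composite with pullback is multiplication by $\chi(G/T)\neq0$. Hence the projection is onto in homology, and we may assume $G=T$.

List the identity components $H_1,\dots,H_l$ of the isotropy groups in order of nonincreasing dimension. Put
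\[Z_j=X'\cup X^{H_1}\cup\dots\cup X^{H_j},\qquad P_j=(X^{H_j},X^{H_j}\cap Z_{j-1}).\]
The pair $(X^{H_j}\cap Z_{j-1},X'^{H_j})$ has a filtration whose layers are the $P_i$ with $H_i\supsetneq H_j$. By induction on $j$, the homology of $P_j$ vanishes below degree $d$, and $H_d(X^{H_j},X'^{H_j})\to H_d(P_j)$ is onto.

The torus $T/H_j$ acts with finite isotropy on $X^{H_j}\setminus Z_{j-1}$, so $H_*(P_j/T)$ is the Borel homology of $P_j$ for this action. By the Serre spectral sequence, it vanishes below degree $d$ and equals $H_d(P_j)$ in degree $d$. The pairs $P_j/T$ are the layers of a filtration of $(X/T,X'/T)$, and both claims follow.
\end{proof}

\section{Extending representations from a clique}

Fix $\F=\R$, $\C$ or $\HH$, and let $K$ be a clique of $\Gamma$, possibly empty. A \emph{$K$--module} is a finite-dimensional inner product space $V$ over $\F$ with an isometric action of $\Z^K$. Its group of isometric automorphisms is $\Aut_K(V)$. Put
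\[
\|V\|=\begin{cases}\frac12\dim V,&\F=\R,\\ \dim_\F V,&\F=\C,\HH,\end{cases}
\qquad
\delta(K)=\begin{cases}2^{|K|-1},&\F=\R,\\0,&\F=\C,\HH.\end{cases}
\]
A \emph{type} is an isomorphism class of irreducible $K$--modules $E$. There are $2\delta(K)$ \emph{real} types, for which $\F=\R$ and $E$ is a line. For every other type, $\|E\|=1$ and the endomorphism algebra is $\C$ or $\HH$. The restriction of $E$ to a smaller clique is isotypic. For a set $S$ of types, $V_S$ denotes the sum of the corresponding isotypic components of $V$.

Let $X(V)=X_{\Gamma,K}(V)$ be the space of isometric actions of $A_\Gamma$ on $V$ that extend the given action of $\Z^K$. For $\rho\in X(V)$, let $V^\rho$ be the largest $K$--submodule on which all vertices outside $K$ act trivially. For a submodule $E$, the closed set $\{\rho:E\subset V^\rho\}$ is a copy of $X(E^\perp)$. We study two kinds of open subsets of $X(V)$:
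\[
N(V;S)=\{\rho:(V^\rho)_S=0\},\qquad
D(V;E_1,\dots,E_s)=\{\rho:E_i\not\subset V^\rho\text{ for all }i\}.
\]
For $\kappa\geqs0$, say that $(\Gamma,K)$ \emph{has defect $\kappa$} if $N(V;S)$ is $(\|V_S\|-\kappa)$--connective for all $V$ and $S$.

\begin{prop}\label{key}
Let $\kappa(\Gamma,K)$ be the number of cliques of $\Gamma$ not contained in $K$ if $\F=\R$, and $0$ otherwise. If $\Gamma$ is chordal, then $(\Gamma,K)$ has defect $\kappa(\Gamma,K)$.
\end{prop}

The proof needs four lemmas. The first three hold for all graphs.

\begin{lem}\label{ND}
Fix $\Gamma$, $K$, $0<\epsilon\leqs1$ and $\kappa\geqs0$. The following are equivalent, and so are their rational versions.
\begin{enumerate}
\item[(N)] Every $N(V;S)$ is $(\epsilon\|V_S\|-\kappa)$--connective.
\item[(D)] If $E_1,\dots,E_s\subset V$ are irreducible submodules of distinct types, and $S$ is the set of these types, then $D(V;E_1,\dots,E_s)$ is $(\epsilon\|V_S\|-\kappa)$--connective.
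\end{enumerate}
\end{lem}
\begin{proof}
Each isotypic component of $V^\rho$ is the common kernel of a continuous family of operators. We may therefore stratify $D=D(V;E_1,\dots,E_s)$ by the isomorphism class of $U=(V^\rho)_S$, and $U$ varies continuously on each stratum. The open stratum $U=0$ is $N(V;S)$.

The group $\Aut_K(V)$ acts transitively on the submodules of a given class. So each stratum is a fiber bundle, with fiber $N(U^\perp;S)$, over the space $B$ of submodules of that class containing no $E_i$. For $\mathbb D=\R,\C,\HH$, the $m$--planes in $\mathbb D^d$ not containing a given line form a vector bundle of $\mathbb D$--rank $m$ over the Grassmannian of $m$--planes in $\mathbb D^{d-1}$. Hence $B$, if nonempty, is a vector bundle of real rank at least $2\|U\|$. If (N) holds for $U^\perp$, the stratum is therefore
\begin{equation}\label{surplus}
(\epsilon\|V_S\|-\kappa+\|U\|)\text{--connective}.
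\end{equation}
Thus (N) implies (D). For the converse we may assume that all types in $S$ occur in $V$, and choose the $E_i$ accordingly. By induction on $\dim V$, (\ref{surplus}) holds for $U\neq0$, and Lemma~\ref{conn}(2) gives (N).
\end{proof}

\begin{lem}\label{repeat}
Suppose $(\Gamma,K)$ has defect $\kappa$. Let $E_1,\dots,E_s\subset V$ be pairwise orthogonal isotypic submodules with $0<\|E_i\|\leqs1$, and let $S$ be the set of their types. Then $D(V;E_1,\dots,E_s)$ is $(\|V_S\|-\kappa-\delta(K))$--connective.
\end{lem}
\begin{proof}
First suppose that the types are distinct. A reducible $E_i$ is a sum of two lines of real type, so the number $h$ of reducible $E_i$ is at most $2\delta(K)$. We claim that the space is $(\|V_S\|-\kappa-h/2)$--connective. For $h=0$ this is Lemma~\ref{ND}. If $E_1=E'\oplus E''$ is an orthogonal sum of lines, the space is the union of the open set $D(V;E',E_2,\dots)$ and its complement $D(E'^\perp;E'',E_2,\dots)$. The claim follows by induction on $h$.

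In general we induct on $s$, and may assume that $E_s$ has the same type as an earlier $E_i$. Then
\[D(V;E_1,\dots,E_s)=D(V;E_1,\dots,E_{s-1})\setminus D(E_s^\perp;E_1,\dots,E_{s-1}).\]
The set $S$ is the same in all three terms, and $\|(E_s^\perp)_S\|\geqs\|V_S\|-1$. Now apply Lemma~\ref{conn}(2).
\end{proof}

\begin{lem}\label{push}
Let $K^+=K\cup\{v\}$ be a clique, with $v\notin K$. If $(\Gamma,K^+)$ has defect $\kappa$, then $(\Gamma,K)$ has defect $\kappa+\delta(K)$.
\end{lem}
\begin{proof}
For $\rho\in X_{\Gamma,K}(V)$, let $U(\rho)$ be the largest subrepresentation contained in $V_S$ on which all vertices outside $K^+$ act trivially. Then $\rho\in N(V;S)$ if and only if $\rho(v)-1$ is invertible on $U(\rho)$. Stratify $N(V;S)$ by the class of the $K$--module $U(\rho)$. On each stratum, the map $\rho\mapsto U(\rho)$ has fibers
\begin{equation}\label{fiber}
\{g\in\Aut_K(U):g-1\text{ invertible}\}\times\{\rho\in X_{\Gamma,K}(U^\perp):U(\rho)=0\}.
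\end{equation}

The Cayley transform identifies the first factor with the Lie algebra of $\Aut_K(U)$. A type of multiplicity $m$ contributes at least $m^2\geqs m$ to its dimension if it is not real, and $\binom m2\geqs(m-1)/2$ if it is real. The dimension is therefore at least $\|U\|-\delta(K)$.

Map the second factor to $\Aut_K(U^\perp)$ by $\rho\mapsto\rho(v)$. A point of the target makes $U^\perp$ a $K^+$--module. The fiber over it is $N(U^\perp;S^+)\subset X_{\Gamma,K^+}(U^\perp)$, where $S^+$ is the set of $K^+$--types lying over $S$. This fiber is $(\|V_S\|-\|U\|-\kappa)$--connective. Lemma~\ref{conn} completes the proof.
\end{proof}

Chordality enters only through the following standard fact (compare \cite{Di}).

\begin{lem}\label{chordal}
Let $\Gamma$ be chordal, let $C$ be a component of $\Gamma\setminus K$, and let $K'$ be the set of vertices of $K$ with a neighbor in $C$. Then some vertex of $C$ is adjacent to all of $K'$.
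\end{lem}
\begin{proof}
Choose $v\in C$ with the most neighbors in $K'$, and suppose that $u\in K'$ is not one of them. Take a shortest path $v=v_0,\dots,v_l$ in $C$ ending at a neighbor of $u$. Let $w\in K'$ be adjacent to $v$, and let $i$ be the last index with $w$ adjacent to $v_i$. If $i<l$, then $w,v_i,\dots,v_l,u$ is an induced cycle of length at least four. So $v_l$ is adjacent to every such $w$ and also to $u$, contradicting the choice of $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We induct on the number of vertices outside $K$. If there are none, then $N(V;S)$ is empty unless $V_S=0$, and the claim holds.

Otherwise let $C_1,\dots,C_t$ be the components of $\Gamma\setminus K$. Let $K_j$ be the set of vertices of $K$ with a neighbor in $C_j$, and let $\Gamma_j$ be the subgraph induced on $K_j\cup C_j$. Then
\[X_{\Gamma,K}(V)=\prod_jX_{\Gamma_j,K_j}(V),\qquad \kappa(\Gamma,K)=\sum_j\kappa(\Gamma_j,K_j).\]
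By Lemma~\ref{chordal} there is a clique $K_j^+=K_j\cup\{v_j\}$ with $v_j\in C_j$, and
\[\kappa(\Gamma_j,K_j)=\kappa(\Gamma_j,K_j^+)+2\delta(K_j).\]
By induction and Lemma~\ref{push}, $(\Gamma_j,K_j)$ has defect $\kappa(\Gamma_j,K_j)-\delta(K_j)$.

We now verify condition (D) of Lemma~\ref{ND} for $(\Gamma,K)$, with $\epsilon=1$. Let $\lambda_i$ be the type of $E_i$. For $\rho\in D(V;E_1,\dots,E_s)$, let $f(i)$ be the least $j$ such that some vertex of $C_j$ does not fix $E_i$ pointwise. Stratify by the function $f$. The strata are the products
\[\prod_jD_{\Gamma_j,K_j}\bigl(V_j;(E_i)_{f(i)=j}\bigr),\qquad V_j=\Bigl(\bigoplus_{f(i)>j}E_i\Bigr)^{\perp}.\]
Let $S_j$ be the set of $K_j$--types of the $E_i$ with $f(i)=j$. Since the $\lambda_i$ are distinct, $(V_j)_{S_j}$ contains the whole isotypic component $V_{\lambda_i}$ whenever $f(i)=j$. By Lemma~\ref{repeat}, the $j$--th factor is
\[\Bigl(\sum_{f(i)=j}\|V_{\lambda_i}\|-\kappa(\Gamma_j,K_j)\Bigr)\text{--connective}.\]
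These numbers add up to $\|V_S\|-\kappa(\Gamma,K)$, as required.
\end{proof}

\section{Stability bounds for chordal graphs}\label{sec:bounds}

In this section we prove Theorem~\ref{main}. Let $\Gamma$ be chordal and take $K=\emptyset$. Then $X(V)$ is the space of all isometric actions of $A_\Gamma$ on $V$. The defect $\kappa$ is $b=b(\Gamma)$ if $\F=\R$, and $0$ otherwise. Let $N(V)\subset X(V)$ consist of the actions without nonzero fixed vectors. By Proposition~\ref{key} and Lemma~\ref{ND}, for every line $E\subset V$,
\begin{equation}\label{basic}
N(V)\text{ and }X(V)\setminus X(E^\perp)\text{ are }(\|V\|-\kappa)\text{--connective}.
\end{equation}
We abbreviate $X_r=X(\C^r)$, $N_r=N(\C^r)$ and $X'_r=X_r\setminus N_r$.

\subsection{Homomorphism spaces}
For $\U(r)$ and $\Sp(r)$, (\ref{basic}) shows that the relative integral homology of $(X(\F^{r+1}),X(\F^r))$ vanishes in degrees at most $r$. So these spaces are connected, and stabilization is an isomorphism for $k\leqs r-1$ and a surjection for $k=r$.

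For $\SU(r)$, consider the covering
\[\widetilde X_r=\{(\rho,\theta)\in X_r\times\R^\Gamma:\det\rho(v)=e^{i\theta_v}\text{ for all }v\}.\]
The homotopy $(e^{-it\theta/r}\rho,(1-t)\theta)$ retracts it $\U(r)$--equivariantly onto the subspace $\theta=0$, which is $\Hom(A_\Gamma,\SU(r))$. The pair $(\widetilde X_{r+1},\widetilde X_r)$ covers $(X_{r+1},X_r)$, so the same conclusions hold.

For $m\geqs2r$, (\ref{basic}) shows that $X(\R^m)\to X(\R^{m+1})$ is an isomorphism on $H_k$ for $k\leqs r-b-1$. If this range contains $0$, the map is a bijection on components. It then restricts to an isomorphism on the homology of the identity components $\Hom(A_\Gamma,\SO(m))_1$, in the same range.

It remains to prove injectivity in degree $r$ for $\U(r)$.

\begin{lem}\label{top}
The map $H_r(X_r;\Z)\to H_r(X_r,X'_r;\Z)$ is surjective.
\end{lem}
\begin{proof}
We prove the dual statement that $H_c^r(N_r)\to H^r(X_r)$ is injective, with coefficients in $\Q/\Z$. For a list $I=(v_1,\dots,v_r)$ of distinct vertices, let $T_I\subset X_r$ be the $r$--torus in which $v_i$ rescales the $i$--th coordinate and all other vertices act trivially. Then $T_I\cap N_r=(S^1\setminus1)^r$, and $H^r_c(T_I\cap N_r)\cong H^r(T_I)$. So it suffices to show that $H^r_c(N_r)$ is detected on the closed subsets $T_I\cap N_r$.

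We induct on the number of vertices. The cases $\Gamma=\emptyset$ and $r=0$ are trivial. Choose a vertex $v$ and put $\Gamma'=\Gamma\setminus v$. Define $U(\rho)$ as in Lemma~\ref{push}, with $K^+=\{v\}$, and let $Q_j=\{\rho\in X_j:U(\rho)=0\}$. By Proposition~\ref{key}, the map $f\colon Q_j\to\U(j)$, $\rho\mapsto\rho(v)$, has $j$--connective fibers. Hence $H^j_c(Q_j)$ is the group of global sections of $R^jf_!(\Q/\Z)$.

Given $g\in\U(j)$, let $g_t=\exp(t\log g)$, with arguments taken in $[0,2\pi)$. For $0<t\leqs1$ the eigenspaces of $g_t$ do not depend on $t$, so the fibers of $f$ form a constant family along this path. A section that vanishes at $g_0=1$ vanishes nearby, and hence at $g$. As $f^{-1}(1)=N_j(\Gamma')$, we conclude that
\begin{equation}\label{detect}
H^j_c(Q_j)\longrightarrow H^j_c(N_j(\Gamma'))\quad\text{is injective}.
\end{equation}

Let $Z_m\subset N_r$ be the stratum $\dim U(\rho)=m$. By (\ref{fiber}) it is a bundle over a Grassmannian with fiber $\R^{m^2}\times Q_{r-m}$, so it is $(r+2)$--connective for $m\geqs2$. Therefore $H^r_c(N_r\setminus Z_0)\cong H^r_c(Z_1)$. This group injects into $H^r_c$ of one fiber, and by (\ref{detect}) it is detected on $(S^1\setminus1)\times N_{r-1}(\Gamma')$. A class in $H^r_c(N_r)$ that vanishes there thus comes from $Z_0=Q_r$, and by (\ref{detect}) it is detected on $N_r(\Gamma')$. Both subsets are closed in $N_r$, and the inductive hypothesis applies to them.
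\end{proof}

By (\ref{surplus}), $X_r'\setminus X_{r-1}$ is $(r+1)$--connective, so $H_r(X_r,X_{r-1})\cong H_r(X_r,X'_r)$. By Lemma~\ref{top}, the boundary map $H_r(X_r,X_{r-1})\to H_{r-1}(X_{r-1})$ is zero. Replacing $r$ by $r+1$ gives the required injectivity.

\subsection{Character varieties}
Homology is now rational. Let $H$ be a torus of isometries of $V$. Its centralizer is the product of the isometry group of $V^H$ with unitary groups $\U(r_j)$, where $\|V^H\|+\sum r_j=\|V\|$. Hence
\begin{equation}\label{fixed}
N(V)^H=N(V^H)\times\prod_jN_{r_j},
\end{equation}
and similarly for $X(V)^H$. This product is $(\|V\|-\kappa)$--connective, so Lemma~\ref{quot} applies to $(X(V),X(V)\setminus N(V))$.

For $G_r=\U(r)$ or $\Sp(r)$, the quotient pair is $(\Rep(A_\Gamma,G_r),\Rep(A_\Gamma,G_{r-1}))$. Its homology therefore vanishes below degree $r$. The coverings $\widetilde X_r$ give the same result for $\SU(r)$. This proves stability for $k\leqs r-1$. For $\U(r)$, the groups $H_r(X_r^H,X_r'^H)$ are spanned by absolute classes, by Lemma~\ref{top} and the K\"unneth theorem. By Lemma~\ref{quot} the same is true of the quotient pair, and as above we gain one degree.

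For the orthogonal groups, put $Y_m=X(\R^m)/\OO(m)$ and $Y_m^+=X(\R^m)/\SO(m)$. A representation with a nonzero fixed vector commutes with a reflection, so in both spaces these representations form a copy of $Y_{m-1}$. By Lemma~\ref{quot}, for $m\geqs2r$ the maps $Y_{m-1}\to Y_m$ and $Y_{m-1}\to Y_m^+$ are isomorphisms on $H_k$ for $k\leqs r-b-2$. The two composites
\[Y_{m-1}\to Y_m^+\to Y^+_{m+2},\qquad Y_{m-1}\to Y_m\to Y_{m+1}\to Y_{m+2}^+\]
agree, so $Y_m^+\to Y_{m+2}^+$ is an isomorphism in the same range. Restricting to identity components completes the proof of Theorem~\ref{main}. \qed

\begin{rmk}\label{sharp}
Let $\Gamma$ be complete on $n>r$ vertices. The rational homology of $\Rep(\Z^n,\U(j))=\Sym^j((S^1)^n)$ is the $j$--th graded symmetric power of $H_*((S^1)^n)$, and stabilization is multiplication by the class of a point. A torus $T_I\subset X_{r+1}$ maps to a product of $r+1$ independent classes of degree one, which is not such a multiple. So for $\U(r)$ both maps in Theorem~\ref{main} fail to be surjective when $k=r+1$.
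\end{rmk}

\section{Irreducible representations and induced cycles}\label{sec:cycles}

In this section we prove Theorem~\ref{converse}. All coefficients are rational. For an arbitrary graph $\Gamma$, put $R_r=\Rep(A_\Gamma,\U(r))$, and let $\Irr_r\subset R_r$ be the open set of nontrivial irreducible representations.

\begin{prop}\label{irr}
If $r\mapsto X_r$ or $r\mapsto R_r$ is linearly stable, then there is an $\epsilon>0$ such that $H^k_c(\Irr_r)=0$ whenever $k<\epsilon r$.
\end{prop}
\begin{proof}
The paths $\exp(t\log\rho(v))$ show that $X_r$ and $R_r$ are connected. So for a linearly stable sequence there is an $\epsilon\in(0,1]$ such that the $r$--th relative homology vanishes below degree $\epsilon r$ for \emph{all} $r\geqs1$. If this holds for $(X_r,X_{r-1})$, then $N_r$ is rationally $\epsilon r$--connective by Lemma~\ref{ND}. By (\ref{fixed}) and Lemma~\ref{quot}, it then holds for $(R_r,R_{r-1})$ as well.

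In either case, $R_r\setminus R_{r-1}$ is rationally $\epsilon r$--connective. Stratify it by the dimensions of the irreducible summands. The strata are the products $\prod_j\Sym^{m_j}(\Irr_j)$ with $\sum jm_j=r$, and $H_c^*(\Sym^m(\Irr_j))$ embeds in $H_c^*(\Irr_j)^{\otimes m}$. By induction on $r$, every stratum other than the open stratum $\Irr_r$ is rationally $\epsilon r$--connective. Now apply Lemma~\ref{conn}(2).
\end{proof}

To produce classes we use the following observation. Let $f\colon M\to\Irr_r$ be a proper map from an oriented $d$--manifold. Suppose that some open set $O\subset\Irr_r$ has a proper map to $\R^d$ such that $f^{-1}(O)\to\R^d$ is a homeomorphism. Then
\begin{equation}\label{cycle}
H^d_c(\Irr_r)\neq0.
\end{equation}
Indeed, the generator of $H_c^d(\R^d)$, pulled back to $O$ and extended by zero, has integral $\pm1$ over $M$.

\subsection{The square}
\begin{prop}\label{square}
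If $\Gamma$ is a $4$--cycle, then $H^{4p}_c(\Irr_{p^2})\neq0$ for all $p\geqs2$.
\end{prop}
\begin{proof}
Here $A_\Gamma=F_2\times F_2$, and each irreducible representation is uniquely an external tensor product. The dimensions of the factors partition $\Irr_{p^2}$ into finitely many closed sets, one of which is $\Irr_p(F_2)^2$. So it suffices to show that $H^{2p}_c(\Irr_p(F_2))\neq0$.

Let $M\subset\Irr_p(F_2)$ be the closed set of pairs $(a,c)$ with $a-1$ of rank one. Write $a=1+(z-1)\xi\xi^*$, with $\xi$ a unit vector. Irreducibility means that $c$ has simple spectrum and that $\xi$ has a nonzero component in each eigenline. Thus
\[M\cong(S^1\setminus1)\times\bigl(\mathrm{Conf}_p(S^1)\times\mathring\Delta^{p-1}\bigr)/S_p,\]
where $\mathrm{Conf}_p$ is the ordered configuration space and $\mathring\Delta^{p-1}$ is the open simplex. This is a $2p$--manifold. It is orientable because a transposition reverses the orientation of both factors on which it acts.

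Fix $p$ disjoint open arcs in $S^1$. Let $O$ consist of the pairs in which $c$ has one eigenvalue in each arc and, in the corresponding eigenbasis, $a_{j1}\neq0$ for $j\geqs2$. Record the eigenvalues of $c$ and the unit vector
\[(a_{11},|a_{21}|,\dots,|a_{p1}|)\in\C\times\R_{>0}^{p-1}.\]
This defines a proper map from $O$ to an open $2p$--cell. On $M\cap O$ we have $a_{11}=1+(z-1)|\xi_1|^2$ and $|a_{j1}|=|z-1||\xi_1||\xi_j|$. Since $(z,s)\mapsto1+(z-1)s$ is a homeomorphism from $(S^1\setminus1)\times(0,1)$ to the open unit disk, the map is a homeomorphism on $M\cap O$. Now apply (\ref{cycle}).
\end{proof}

\subsection{Longer cycles}
Let $\Gamma$ be the cycle with vertex set $\Z/m$, where $m\geqs5$. For $p\geqs1$ put
\[\Omega=\{\omega\in\Z_{\geqs0}^m:\omega_u+\omega_w\leqs p\text{ for all distinct nonadjacent }u,w\},\]
and let $r=|\Omega|\geqs(p/2)^m$. We will construct representations on $\C^\Omega$.

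\begin{prop}\label{long}
We have $H^d_c(\Irr_r)\neq0$ for some $d\leqs3m(p+1)^{m-1}$.
\end{prop}

A maximal subset of $\Omega$ on which only $\omega_v$ varies is a \emph{$v$--line}. If only $\omega_v,\omega_{v+1}$ vary, it is a \emph{rectangle}, and if only $\omega_{v-1},\omega_v,\omega_{v+1}$ vary, it is a \emph{$v$--wall}. A rectangle is the product of a $v$--line and a $(v+1)$--line. All $v$--lines in a $v$--wall $W$ have the same number $\ell(W)$ of points. Since $\Omega$ is closed under lowering coordinates, each of them is joined through at most two rectangles to the \emph{base line} of $W$, on which $\omega_{v\pm1}=0$.

Let $L=\prod\U(\ell(W))$, the product being over all $v$ and all $v$--walls $W$. For $g\in L$, let $\rho_g(v)$ act by $g_W$ on every $v$--line in $W$. On a rectangle, $\rho_g(v)$ and $\rho_g(v+1)$ have the forms $x\otimes1$ and $1\otimes y$. Hence $\rho_g$ is a representation of $A_\Gamma$.

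A \emph{cocycle} is a $\U(1)$--valued function $c(\omega,\omega')$, defined on pairs lying on a common line, whose restriction to each rectangle has the form $t(\omega)/t(\omega')$. Multiplying the matrix entries of $\rho_g$ by $c$ gives another representation $\rho_{c,g}$. The cocycles form a compact abelian Lie group, whose identity component $Z$ contains two subtori.
\begin{itemize}
\item The torus $B$ consists of the cocycles $t(\omega)/t(\omega')$ with $t\colon\Omega\to\U(1)$. It acts on the $\rho_{c,g}$ through conjugation by diagonal matrices.
\item The torus $P=\prod_W\U(1)^{\ell(W)}/\U(1)$ embeds by $a(\omega,\omega')=a_W(\omega_v)/a_W(\omega'_v)$ on the $v$--lines of $W$. It acts on $L$ by conjugation, and $\rho_{ca,g}=\rho_{c,a\cdot g}$.
\end{itemize}
Choose a subtorus $Z'$ with $Z=Z'\times PB$, and put
\[M=\{(c,g)\in Z'\times L:\rho_{c,g}\text{ is irreducible}\}/(P\cap B).\]
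The action of $P\cap B$ is free by Schur's lemma, and preserves orientation because $P$ is connected. So $M$ is an orientable manifold, and the evident map $f\colon M\to\Irr_r$ is proper.

\begin{lem}\label{dim}
We have $\dim M\leqs3m(p+1)^{m-1}$.
\end{lem}
\begin{proof}
There are at most $m(p+1)^{m-3}$ walls, so $\dim L\leqs m(p+1)^{m-1}$. An element of the Lie algebra of $Z$ is given on the $v$--lines by $t_v(\omega)-t_v(\omega')$, for some functions $t_v\colon\Omega\to\R$. Modulo $B$ we may assume $t_0=0$. By the condition on rectangles, $t_{v+1}-t_v$ is the sum of a function constant on $v$--lines and one constant on $(v+1)$--lines. Hence $\dim Z'\leqs\dim Z/B\leqs2m(p+1)^{m-1}$.
\end{proof}

Call $g$ \emph{separated} if, for each $v$, the direct sum of the $g_W$ over the $v$--walls has simple spectrum. Call $g$ \emph{generic} if in addition no $g_W$ has a zero entry. The generic elements form a nonempty open set.

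Let $\Pi_{w,i}$ be the projection onto the span of $\{\omega:\omega_w=i\}$. If $g$ is separated and $v\notin\{w-1,w,w+1\}$, this set is a union of $v$--walls, so $\Pi_{w,i}$ is a spectral projection of $\rho_{c,g}(v)$. The algebra generated by $\rho_{c,g}$ thus contains all diagonal matrices. Since $\Omega$ is connected by lines, $\rho_{c,g}$ is irreducible for generic $g$.

\begin{lem}\label{inj}
If $g$ is generic and $c\in Z'$, then $[\rho_{c,g}]$ has exactly one preimage in $M$.
\end{lem}
\begin{proof}
Let $\mathcal D_v$ be the algebra of diagonal matrices that depend only on the coordinates outside $\{v-1,\dots,v+2\}$. For separated $g$, we claim that $\mathcal D_v$ is the intersection of the algebras generated by $\rho_{c,g}(v)$ and by $\rho_{c,g}(v+1)$. It lies in both, by the preceding paragraph. Conversely, an element of the intersection is scalar on each rectangle. The blocks of $\rho_{c,g}(v)$ within a $v$--wall are conjugate, so this element is constant on $v$--walls, and likewise on $(v+1)$--walls. Setting the four coordinates to zero in turn proves the claim.

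Suppose a unitary $u$ conjugates $\rho_{c,g}$ to $\rho_{c',g'}$, with $c'\in Z'$. Counting eigenvalues shows that $g'$ is separated, so $u$ normalizes every $\mathcal D_v$. Since $m\geqs5$, the algebra of functions of a single coordinate $\omega_w$ is an intersection of algebras $\mathcal D_v$. Hence $u$ permutes $\Pi_{w,0},\dots,\Pi_{w,p}$. Their ranks strictly decrease: lowering $\omega_w$ from $i+1$ to $i$ is injective, and misses the points with $\omega_{w+2}=p-i$. So $u$ commutes with all the $\Pi_{w,i}$, and is diagonal.

Thus $\rho_{c',g'}=\rho_{cb,g}$ for some $b\in B$. Restricting to base lines gives $g'=a\cdot g$ with $a\in P$. As $g$ has no zero entries, $c'a=cb$. Therefore $c'=c$ and $a=b\in P\cap B$.
\end{proof}

\begin{lem}\label{surj}
If $g$ is generic, then $f(M)$ contains a neighborhood of $[\rho_g]$.
\end{lem}
\begin{proof}
Let $\rho$ be close to $\rho_g$. For each $v$ on the path $w+2,\dots,w-2$, there is a spectral projection of $\rho(v)$ close to $\Pi_{w,i}$. Commuting projections at distance less than $1$ are equal, so these all coincide. Call the result $\Pi'_{w,i}$. Every vertex $v\neq w$ lies on the path or is adjacent to it, so $\Pi'_{w,i}$ commutes with $\rho(v)$. Each of these paths has at least two vertices, so every $\Pi'_{w',j}$ is a function of some $\rho(v)$ with $v\neq w$. Hence the $\Pi'_{w,i}$ commute with each other. After conjugating by a unitary close to $1$, we may assume $\Pi'_{w,i}=\Pi_{w,i}$ for all $w$ and $i$.

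Now $\rho(v)$ preserves the span of each $v$--line, and its blocks have no zero entries. Let $x,x'$ be its blocks on two lines of a rectangle. The corresponding block of $\rho(v\pm1)$ is an invertible diagonal matrix $E$ with $xE=Ex'$. Since $x$ and $x'$ are unitary, $E^*E$ commutes with $x'$, and is therefore scalar. So every block in a wall $W$ is conjugate, by a diagonal unitary, to the block $g'_W$ on the base line.

It follows that the entrywise quotient $c=\rho/\rho_{g'}$ has the form $t(\omega)/t(\omega')$ on each line, with $|t|=1$. On a rectangle, each entry of $\rho(v)\rho(v+1)$ is a single product of entries. Commutativity thus says that $c$ has the same product along the two routes between opposite corners of any subrectangle. Hence $c$ is a cocycle. It is close to $1$, so it lies in $Z$. Writing $c=c'ab\in Z'PB$, we get $\rho\cong\rho_{c',a\cdot g'}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{long}]
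Fix a generic $g$. By properness and Lemma~\ref{inj}, the preimage of a small neighborhood $O$ of $[\rho_g]$ consists of generic points. By Lemmas~\ref{inj} and~\ref{surj}, $f^{-1}(O)\to O$ is a proper bijection, hence a homeomorphism. Shrink $O$ to a ball, and apply (\ref{cycle}) and Lemma~\ref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Theorem~\ref{main} shows that (1) implies (2) and (3). If $\Gamma$ is not chordal, it contains an induced cycle $\Delta$ of length at least four. Then $A_\Delta$ is a retract of $A_\Gamma$, so linear stability of either sequence for $\Gamma$ would imply it for $\Delta$. But Propositions~\ref{square} and~\ref{long} give nonzero groups $H^d_c(\Irr_r)$ for $\Delta$ with $d/r\to0$. This contradicts Proposition~\ref{irr}.
\end{proof}

\section{A graph without homological stability}\label{sec:fail}

In this section we prove Theorem~\ref{fail}. Let $\Lambda=\SL_3(\Z)$. Its congruence quotients provide irreducible representations $\sigma\colon\Lambda\to\U(q)$ with $q$ arbitrarily large. Property (T) gives $H^1(\Lambda;\mathfrak u(q))=0$ for the adjoint action \cite{BHV}, so by Weil \cite{We} every unitary representation close to $\sigma$ is conjugate to it. Since $\Lambda$ is finitely presented, it has a finite generating set $\Sigma=\Sigma^{-1}$ containing $1$ such that the relations of the form $st=u$ among elements of $\Sigma$ present $\Lambda$.

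\subsection{The graph}
We work with $20\times20$ matrices over $\Z[\Lambda]$. For $i\neq j$ and $s\in\Sigma$, the \emph{swap} $x_{ij}(s)$ has entry $s$ at $(i,j)$, entry $s^{-1}$ at $(j,i)$, and zeros elsewhere. Its support is $\{i,j\}$, and it is \emph{plain} if $s=1$. The graph $\Gamma$ has two kinds of vertices $v$, each with a matrix $x_v$.
\begin{itemize}
\item For each $8$--element set $I$ of indices, $x_I$ is the diagonal projection with support $I$.
\item A \emph{matching} $\mu$ is a set of four swaps with disjoint supports, at least two of them plain. The matrix $x_\mu$ is their sum.
\end{itemize}
Two distinct vertices are adjacent when their matrices commute.

Fix an irreducible $\sigma$. Through $\sigma$, the $x_v$ act as self-adjoint operators on $V=V_1\oplus\dots\oplus V_{20}$, where $V_i=\C^q$. The eigenspaces of $x_I$ have dimensions $8q$ and $12q$. Those of $x_\mu$, for the eigenvalues $1,-1,0$, have dimensions $4q$, $4q$ and $12q$.

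\begin{lem}\label{link}
The operators $x_w$, for $w$ adjacent to $v$, act irreducibly on each eigenspace of $x_v$.
\end{lem}
\begin{proof}
The eigenspaces of $x_I$ and the kernel of $x_\mu$ have the form $\bigoplus_{i\in J}V_i$, with $|J|=8$ or $12$. The neighboring projections separate these summands, and every swap supported in $J$ belongs to a neighboring matching. So the algebra generated contains the maps $\sigma(s)\colon V_j\to V_i$ for all distinct $i,j\in J$ and all $s\in\Sigma$. It is therefore irreducible.

The $(\pm1)$--eigenspace of $x_\mu$ is a sum of four copies $W_e$ of $\C^q$, one for each $e\in\mu$. Let $e=x_{ij}(s)$ and $f=x_{kl}(1)$ be distinct swaps in $\mu$. If $t$ and $st$ lie in $\Sigma$, then $x_{ik}(st)+x_{jl}(t)$ commutes with $x_\mu$. Adding two plain swaps away from $\mu$ gives a neighboring matching, which exchanges $W_e$ with $W_f$ and kills the other two summands. We may always take $t=1$. Multiplying the squares of two such operators gives the projection onto $W_f$. Taking $e$ to be a second plain swap and letting $t$ vary gives all the $\sigma(t)$ on $W_f$. Irreducibility follows.
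\end{proof}

\subsection{Rigidity}
\begin{lem}\label{rigid}
Let $y_v$ be self-adjoint operators close to the $x_v$, with the same eigenvalues, which commute along the edges of $\Gamma$. Then a single unitary conjugates every $y_v$ to $x_v$.
\end{lem}
\begin{proof}
The $y_I$ commute, and their joint eigenspaces are close to the $V_i$. After a small conjugation we may assume $y_I=x_I$. Let $\mu$ have support $I$. Then $y_\mu^2=x_I$, since these are nearby commuting projections. Moreover, $y_\mu$ commutes with $x_{I'}$ whenever $I\cap I'$ is the support of a swap in $\mu$. Hence $y_\mu=\sum_{e\in\mu}y_{\mu,e}$, where $y_{\mu,e}$ is a self-adjoint involution, close to $e$, of the two summands supporting $e$.

Suppose $\mu$ and $\mu'$ share $e$ and have otherwise disjoint supports. Then they are adjacent, so $y_{\mu,e}$ and $y_{\mu',e}$ are nearby commuting involutions, and are equal. Any two matchings containing $e$ involve at most $14$ indices, so both are related in this way to a third. Thus $y_{\mu,e}$ depends only on $e$. For $e=x_{ij}(s)$ we denote it by $y_{ij}(s)$.

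Let $i,j,k,l$ be distinct, and let $s,t,st\in\Sigma$. The matrices
\[x_{ij}(s)+x_{kl}(1),\qquad x_{jk}(t)+x_{il}(st),\qquad x_{ik}(st)+x_{jl}(t)\]
are commuting involutions on these four summands, with product $1$. Complete them to three pairwise adjacent matchings, using plain swaps on twelve further indices. The three corresponding sums of $y$'s are then commuting involutions. Their product is an involution close to $1$, so it equals $1$. That is,
\begin{equation}\label{four}
\bigl(y_{ij}(s)+y_{kl}(1)\bigr)\bigl(y_{jk}(t)+y_{il}(st)\bigr)=y_{ik}(st)+y_{jl}(t).
\end{equation}

Let $u_{ij}(s)$ be the $(i,j)$ block of $y_{ij}(s)$. It is close to $\sigma(s)$, hence invertible. The $(i,j)$ block of (\ref{four}) now shows that the $(j,j)$ block of $y_{jk}(t)$ vanishes. Taking $s=1$, this applies to both ends of every swap. So the $u_{ij}(s)$ are unitary, with $u_{ji}(s^{-1})=u_{ij}(s)^{-1}$. The $(i,k)$ block of (\ref{four}) reads
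\[u_{ij}(s)u_{jk}(t)=u_{ik}(st).\]
After a small block diagonal conjugation, all $u_{ij}(1)$ equal $1$. Then $u_{ij}(s)$ is independent of $i$ and $j$, and defines a representation of $\Lambda$ close to $\sigma$. Conjugating it to $\sigma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fail}]
Let $d$ be the total number of eigenspaces of all the $x_v$. Neither $\Gamma$ nor $d$ depends on $\sigma$. Put $r=20q$, and define $\phi\colon(S^1)^d\to X_r$ by letting each vertex $v$ act by arbitrary scalars on the eigenspaces of $x_v$. Let $\bar\phi$ be its composite with $X_r\to R_r$. Choose $z\in(S^1)^d$ with distinct coordinates. Then $\phi(z)$ generates the same algebra as the $x_v$, so it is irreducible.

We claim that $z$ is the only preimage of $\bar\phi(z)$. A unitary conjugating $\phi(z)$ to $\phi(z')$ permutes the eigenspaces of each $x_v$. Comparing dimensions, it fixes each $x_I$ and sends each $x_\mu$ to $\pm x_\mu$. So it is block diagonal, and multiplies each swap by a sign. Any two swaps lie in matchings that share a plain swap, so the sign is always the same. It is $+1$ because $x_{12}(1)x_{23}(1)x_{31}(1)$ has nonzero trace. Hence $z'=z$.

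Next let $\rho$ be close to $\phi(z)$. There is a function, locally constant near the spectrum of $\phi(z)(v)$, that carries $\phi(z)(v)$ to $x_v$. Applying it to $\rho(v)$ gives operators $y_v$ as in Lemma~\ref{rigid}. After conjugating $\rho$ we may assume $y_v=x_v$. Then $\rho(v)$ commutes with $x_v$, and with $x_w$ for every neighbor $w$. By Lemma~\ref{link} it is scalar on each eigenspace of $x_v$, so $\rho$ lies in the image of $\phi$.

By compactness, $\bar\phi$ therefore restricts to a homeomorphism $\bar\phi^{-1}(O)\to O$ for some neighborhood $O$ of $\bar\phi(z)$. So the fundamental class of $(S^1)^d$ has nonzero image in $H_d(R_r,R_r\setminus\bar\phi(z);\Q)$. Since $\bar\phi(z)\notin R_{r-1}$, its image in $H_d(R_r;\Q)$ does not come from $R_{r-1}$, and its image in $H_d(X_r;\Q)$ does not come from $X_{r-1}$. As $q$ can be arbitrarily large, the theorem follows.
\end{proof}

\end{document}
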